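\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bG}{\mathbf G}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\bI}{\breve{\mathcal I}}
\newcommand{\bK}{\breve{\mathcal K}}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sh}{\mathrm{short}}
\DeclareMathOperator{\Adm}{Adm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the irreducibility theorems for local models}
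\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Yu proved that every fiber of a level-changing map between geometric
special fibers of local models is a Schubert variety. We give a short proof
that assumes no earlier result on the admissible set. It rests on the fact
that this set commutes with $\{1,s\}$ for each simple reflection $s$. We also
give a uniform proof of their criterion for the special fiber itself to be
irreducible, which replaces a case analysis and a computer calculation.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}
The singularities of integral models of Shimura varieties with parahoric level
are studied through local models. The geometric special fiber of a local model
can be described in terms of an affine flag variety; see for instance Pappas
and Zhu \cite{PZ13}.

Take a connected reductive group $\bG$ over $L=k((t))$, with $k$ algebraically
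closed, and put $\breve G=\bG(L)$. A dominant cocharacter $\mu$ determines the
admissible set $\Adm(\mu)$ in the Iwahori--Weyl group $\tW$. A spherical set
$K$ of affine simple reflections determines a parahoric subgroup $\bK$. The
special fibers in question have the form
\[
\CA_K(\bG,\mu)=\bK\Adm(\mu)\bK/\bK\subseteq \breve G/\bK .
\]
For $K_1\subseteq K_2$, projection gives a level-changing map
$\pi_{K_1,K_2}\colon\CA_{K_1}(\bG,\mu)\to\CA_{K_2}(\bG,\mu)$.

\subsection{Main results}
We reprove the two irreducibility theorems of He and Yu \cite{HY24}, in the
same generality. The notation is explained in Section~\ref{sec:1}. The first
theorem is \cite[Theorem 1.4]{HY24}.

\begin{thmintro}[Theorem \ref{thm:irr}]\label{thm:A}
The irreducible components of $\CA_K(\bG,\mu)$ are naturally indexed by
$W_{\pr(K)}\backslash W_0/W_{I(\mu)}$. For $\bG$ quasi-simple over $L$ and
$\mu$ non-central, there is just one component exactly when either $K$ is
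special, or $W_0=W_{\pr(K)}W_{\sh}$ and $W_{\sh}$ fixes $\mu$.
\end{thmintro}

A list of irreducible cases arising from minuscule cocharacters was obtained
earlier by He, Pappas and Rapoport \cite{HPR20}. In \cite{HY24} the criterion
is checked type by type, with a computer for the exceptional types. We derive
it from the fact that a simple coroot spans an extremal ray of the cone of
positive coroots. The explicit list of cases (Proposition~\ref{prop:class}) is
then read off from the highest root.

The second theorem, \cite[Theorem 2.1]{HY24}, is our main concern. As in that
paper, it is deduced from a statement about cosets.

\begin{thmintro}[Theorem \ref{thm:main}]\label{thm:B}
Every fiber of $\pi_{K_1,K_2}$ is isomorphic to a Schubert variety in
$\bK_2/\bK_1$.
\end{thmintro}

\begin{propintro}[Proposition \ref{prop:max}]\label{prop:C}
If $K$ is spherical and $wW_K$ meets $\Adm(\mu)$, then $wW_K\cap\Adm(\mu)$ has
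a greatest element in the Bruhat order.
\end{propintro}

We know of two earlier proofs of Proposition~\ref{prop:C}. The proof of He and
Yu uses the acute cone criterion of Haines and He \cite[Corollary 4.4]{HH17}.
That criterion depends on bounding $\Adm(\mu)$ by obtuse cones and on the
vertex-by-vertex comparison of alcoves due to Haines and Ng\^o \cite{HN02}. The
other proof is due to Schremmer and is indicated in \cite[Remark 2.3]{HY24}. It
uses his description of the affine Bruhat order by the quantum Bruhat graph
\cite[Theorem 4.2]{Sch24}. The passage to Theorem~\ref{thm:B} in \cite{HY24}
also uses He's compatibility theorem \cite[Theorem 6.1]{He16}. More recent work
on the admissible set, such as \cite{HSY26,Yu26}, likewise relies on the
quantum Bruhat graph or on cones.

Our proof needs none of these results. Write $[x]=\{y\in\tW\mid y\le x\}$, and
let $w_0$ be the longest element of $W_0$. The subword property gives in three
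lines that $[u]\Adm(\mu)=\Adm(\mu)[u]$ for every $u$ in the affine Weyl group.
It follows that
\[
[w_0][u]\Adm(\mu)=\bigl(W_0\Adm(\mu)\bigr)[u]
\]
is a single Bruhat interval, even though $\Adm(\mu)$ is not. For a suitable
$u$, multiplication by $w_0u$ identifies $wW_K\cap\Adm(\mu)$ with the
intersection of this interval and a coset of $W_K$. Such an intersection has a
greatest element. The last two assertions come from one elementary recursion
(Lemma~\ref{lem:rec}).

All of these steps are proved below from the standard facts listed in
\S\ref{sec:data}. The proof of Theorem~\ref{thm:B} consists of
\S\ref{sec:comm} and Section~\ref{sec:2}.

\section{Irreducible components}\label{sec:1}

\subsection{Group theoretic data}\label{sec:data}
Our notation is mostly that of \cite{HY24}. Let $T$ be the centralizer of a
maximal $L$-split torus of $\bG$, let $\Gamma_0$ be the absolute Galois group
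of $L$, and let $W_0$ be the relative Weyl group. Fix an alcove $\mathfrak a$
in the corresponding apartment, with Iwahori subgroup $\bI$, and take a special
vertex of $\mathfrak a$ as the origin. The apartment becomes
$V=X_*(T)_{\Gamma_0}\otimes\BR$, and
\[
\tW=X_*(T)_{\Gamma_0}\rtimes W_0=W_{\af}\rtimes\Omega,\qquad
W_{\af}=\BZ\Sigma^\vee\rtimes W_0 .
\]
Here $\Sigma$ is a reduced root system and $\Omega$ is the stabilizer of
$\mathfrak a$. We write $t^\lambda$ for translations and $\pr\colon\tW\to W_0$
for the projection.

The walls in $V$ are the hyperplanes $\langle -,\alpha\rangle=n$ with
$\alpha\in\Sigma$ and $n\in\BZ$. The positive roots $\Sigma^+$ are those that
are positive on $\mathfrak a$, and a vector is \emph{dominant} if they are all
nonnegative on it. The simple reflections $s_i$ of $W_{\af}$ and of $W_0$ are
indexed by $\tS$ and $\BS_0$ respectively. For $i\in\tS$, let
$\alpha_i\in\Sigma$ be the linear part of the corresponding simple affine root.

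A subset $K\subseteq\tS$ is \emph{spherical} if
$W_K=\langle s_i\mid i\in K\rangle$ is finite. In that case $w_K$ is the
longest element of $W_K$ and $\bK\supseteq\bI$ is the associated parahoric
subgroup. Let $\tW^K$ be the set of shortest elements of the cosets $wW_K$.

Besides basic properties of root systems \cite{Bou}, we use the following
facts. See \cite[Chapter 2]{BB05} for (b) and (c), and \cite{PR08,Ri13} for
(d). We omit representatives of elements of $\tW$ from the notation, and all
subvarieties and fibers carry the reduced structure.

\begin{itemize}
\item[(a)] The number of walls separating $x\mathfrak a$ from $y\mathfrak a$ is
$\ell(x^{-1}y)$.

\item[(b)] The Bruhat order has the subword property. Equivalently,
$[x]=[s_{i_1}]\cdots[s_{i_n}]\tau$ for every reduced expression
$x=s_{i_1}\cdots s_{i_n}\tau$ with $\tau\in\Omega$. Here
$[x]=\{y\mid y\le x\}$, so that $[s_i]=\{1,s_i\}$, and subsets of $\tW$ are
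multiplied elementwise.

\item[(c)] Let $w\in\tW^K$. Then $\ell(wx)=\ell(w)+\ell(x)$ for all $x\in W_K$.
If $s$ is a simple reflection, then either $sw\in\tW^K$, or $sw=ws_i$ for some
$i\in K$.

\item[(d)] We have $\breve G=\bigsqcup_{x\in\tW}\bI x\bI$, and
$\bI x\bI y\bI=\bI xy\bI$ if $\ell(xy)=\ell(x)+\ell(y)$. Moreover
$\bI x\bK=\bI xW_K\bI$ and $\bK x\bK=\bI W_KxW_K\bI$. The Schubert cell
$\bI x\bK/\bK$ is an affine space whose dimension is the least length in
$xW_K$. Its closure is the Schubert variety $\bI[x]\bK/\bK$.
\end{itemize}

\subsection{The admissible set}
Let $\mu\in X_*(T)$ be dominant, with image $\umu\in X_*(T)_{\Gamma_0}$, and
let $\Lambda=W_0(\umu)$. By definition,
\[
\Adm(\mu)=\bigcup_{\lambda\in\Lambda}[t^\lambda].
\]
From now on we abbreviate this set to $A$.

Put $I(\mu)=\{i\in\BS_0\mid\langle\umu,\alpha_i\rangle=0\}$. As $\mu$ is
dominant, $i\in I(\mu)$ exactly when $\mu$ is orthogonal to all absolute simple
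roots in the Galois orbit corresponding to $i$. Hence $\mu$, $\umu$ and their
image in $V$ have the same stabilizer $W_{I(\mu)}$ in $W_0$, and $\mu$ is
central exactly when $I(\mu)=\BS_0$.

\subsection{A commutation relation}\label{sec:comm}
Call a union of sets $[x]$ an \emph{ideal}, and a single set $[x]$ a
\emph{principal} ideal. For a simple reflection $s$, fact (b) and the equality
$[s][s]=[s]$ give
\begin{equation}\label{eq:dem}
[s][x]=[\max(x,sx)],\qquad [x][s]=[\max(x,xs)].
\end{equation}
So for $u\in W_{\af}$, multiplication by $[u]$ on either side takes ideals to
ideals and principal ideals to principal ideals. This applies in particular to
$W_K=[w_K]$.

\begin{lemma}\label{lem:comm}
\leavevmode
\begin{enumerate}
\item For every $u\in W_{\af}$ we have $[u]A=A[u]$.
\item The ideal $W_0A$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (b) we may assume that $u=s$ is a simple reflection. For
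$\lambda\in\Lambda$, both $t^\lambda$ and $st^\lambda=t^{\pr(s)\lambda}s$ lie
in the ideal $A[s]$. Hence $[s][t^\lambda]\subseteq A[s]$ by \eqref{eq:dem}.
Thus $[s]A\subseteq A[s]$, and the opposite inclusion is symmetric.

(2) The principal ideal $P=W_0[t^{\umu}]W_0$ contains $t^\lambda$ for all
$\lambda\in\Lambda$, so it contains $A$. Therefore
$W_0A\subseteq P\subseteq W_0AW_0$, and the last set equals $W_0A$ by (1).
\end{proof}

Part (1) gives $W_KAW_K=AW_K$. By (d), this means that
\begin{equation}\label{eq:cells}
\CA_K(\bG,\mu)=\bigcup_{x\in A}\bI x\bK/\bK .
\end{equation}
The identity $W_KAW_K=AW_K$ is He's compatibility theorem
\cite[Theorem 6.1]{He16}, which was reproved with acute cones in
\cite[Proposition 5.1]{HH17}. So the statement of (1) is not new. It can be
viewed as a set-theoretic counterpart of the centrality of Bernstein's elements
in the affine Hecke algebra.

\subsection{Main result}
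Let $K$ be spherical and $W_{\pr(K)}=\pr(W_K)$. Choose a point
$v\in\overline{\mathfrak a}$ whose stabilizer in $W_{\af}$ is $W_K$. Then
\[
\Sigma_K=\{\alpha\in\Sigma\mid\langle v,\alpha\rangle\in\BZ\}
\]
is a root system with base $\{\alpha_i\mid i\in K\}$ and Weyl group
$W_{\pr(K)}$. We call $K$ \emph{special} if $\Sigma_K=\Sigma$, or equivalently
if $W_{\pr(K)}=W_0$.

If $\bG$ is quasi-simple over $L$, then $\Sigma$ is irreducible. In this case
$W_{\sh}$ denotes the group generated by the $s_i$ with $i\in\BS_0$ and
$\alpha_i$ short. In simply-laced types all roots count as long.

\begin{theorem}\label{thm:irr}
The assignment $x\mapsto\overline{\bK t^{x(\umu)}\bK/\bK}$ induces a bijection
from $W_{\pr(K)}\backslash W_0/W_{I(\mu)}$ to the set of irreducible components
of $\CA_K(\bG,\mu)$.

Suppose in addition that $\bG$ is quasi-simple over $L$ and $\mu$ is
non-central. Then $\CA_K(\bG,\mu)$ is irreducible exactly when one of the
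following holds:
\begin{enumerate}
\item $K$ is special;
\item $W_0=W_{\pr(K)}W_{\sh}$ and $W_{\sh}$ fixes $\mu$.
\end{enumerate}
\end{theorem}

The next result is \cite[Proposition 1.5]{HY24}. Simple roots are numbered as
in \cite{Bou}, except that in type $G_2$ we take $\alpha_2$ to be short, in
agreement with \cite{HY24}.

\begin{proposition}\label{prop:class}
Let $\Sigma$ be irreducible and $K$ non-special. Then $W_0=W_{\pr(K)}W_{\sh}$
exactly when $K=\tS-\{j\}$, where $j=n$ in type $B_n$, $1\le j\le n-1$ in type
$C_n$, $j=4$ in type $F_4$, or $j=2$ in type $G_2$.
\end{proposition}

\subsection{The components}
For $\lambda\in\Lambda$ put $O_\lambda=\bK t^\lambda\bK/\bK$. By
\eqref{eq:dem}, the ideal $W_K[t^\lambda]W_K$ is principal and its greatest
element lies in $W_Kt^\lambda W_K$. Hence
$\overline{O_\lambda}=\bK[t^\lambda]\bK/\bK$ is a Schubert variety, and these
varieties cover $\CA_K(\bG,\mu)$. Next,
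\begin{equation}\label{eq:double}
W_Kt^\lambda W_K=\bigcup_{\lambda'\in W_{\pr(K)}(\lambda)}t^{\lambda'}W_K .
\end{equation}
All the $t^{\lambda'}$ have length
$d=\sum_{\alpha\in\Sigma^+}\langle\umu,\alpha\rangle$. One of the $\lambda'$
satisfies $\langle\lambda',\alpha_i\rangle\le0$ for all $i\in K$. For this
$\lambda'$ and $i\in K$, the wall of $s_i$ does not separate $\mathfrak a$ from
$t^{-\lambda'}\mathfrak a$, so $t^{\lambda'}\in\tW^K$. By (d),
$\dim O_\lambda=d$.

Since the $\overline{O_\lambda}$ all have the same dimension, they are the
irreducible components. An orbit is open in its closure, so distinct orbits
give distinct components. Finally, the finite subgroup $W_K$ of $W_{\af}$
contains no $t^\nu$ with $\nu\neq0$. Thus \eqref{eq:double} shows that
$O_\lambda=O_{\lambda'}$ exactly when $\lambda'\in W_{\pr(K)}(\lambda)$. As
$\Lambda\cong W_0/W_{I(\mu)}$, the first part of Theorem~\ref{thm:irr} follows.

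\subsection{Irreducibility}
For the rest of this section $\Sigma$ is irreducible. We have to decide when
$W_{\pr(K)}$ is transitive on $\Lambda$.

\begin{lemma}\label{lem:edge}
Let $\lambda\in V$ be dominant, and suppose that $W_{\pr(K)}$ is transitive on
$W_0(\lambda)$. If $i\in\BS_0$ and $\langle\lambda,\alpha_i\rangle>0$, then
$\Sigma_K$ contains every root of the same length as $\alpha_i$.
\end{lemma}

\begin{proof}
Such a root has the form $x(\alpha_i)$ with $x\in W_0$. The Weyl group of
$\Psi=x^{-1}(\Sigma_K)$ is also transitive on $W_0(\lambda)$, so one of its
elements sends $\lambda$ to $s_i(\lambda)$. Since $\lambda$ is dominant for the
positive system $\Psi\cap\Sigma^+$ of $\Psi$, the vector
\[
\lambda-s_i(\lambda)=\langle\lambda,\alpha_i\rangle\,\alpha_i^\vee
\]
is a nonnegative combination of the $\beta^\vee$ with
$\beta\in\Psi\cap\Sigma^+$. Expanding in the simple coroots of $\Sigma$ shows
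that only $\beta=\alpha_i$ can occur. Hence $\alpha_i\in\Psi$, that is,
$x(\alpha_i)\in\Sigma_K$.
\end{proof}

We record two standard observations. First, the reflections in long roots
generate a normal subgroup of $W_0$, and this subgroup together with $W_{\sh}$
generates $W_0$. Therefore
\begin{equation}\label{eq:long}
\Sigma_K\text{ contains all long roots}\ \Longrightarrow\
W_0=W_{\pr(K)}W_{\sh}.
\end{equation}
Second, suppose that there are two root lengths, and let $r\in\{2,3\}$ be the
ratio of their squares. If a short root $\alpha$ and a long root $\beta$ form
an acute angle, then
\begin{equation}\label{eq:pair}
\beta=\alpha-s_\beta(\alpha),\qquad r\alpha=\beta-s_\alpha(\beta).
\end{equation}
Every root belongs to such a pair, because the roots of either length span
$\BR\Sigma$. In particular, if $\Sigma_K$ contains all short roots, then the
first equation shows that $K$ is special.

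\begin{proof}[Proof of the second part of Theorem \ref{thm:irr}]
Each of (1) and (2) makes $W_{\pr(K)}$ transitive on $\Lambda$. Conversely,
assume that $W_{\pr(K)}$ is transitive and $K$ is not special. By
Lemma~\ref{lem:edge} and the second observation, $\alpha_i$ is long for every
$i\in\BS_0-I(\mu)$. So $W_{\sh}$ fixes $\mu$. There is at least one such $i$,
since $\mu$ is non-central. By Lemma~\ref{lem:edge} again, $\Sigma_K$ contains
all long roots, and \eqref{eq:long} gives (2).
\end{proof}

\subsection{Classification}
We prove Proposition~\ref{prop:class}. The converse of \eqref{eq:long} follows
from Lemma~\ref{lem:edge}, applied to a dominant $\lambda$ with stabilizer
$W_{\sh}$. So we must list the non-special $K$ for which $\Sigma_K$ contains
all long roots.

Such a $\Sigma_K$ has full rank, and $K\ne\BS_0$. Hence $K=\tS-\{j\}$ with
$j\in\BS_0$. Let $c_j(\alpha)$ be the coefficient of $\alpha_j$ in $\alpha$,
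and let $\theta$ be the highest root. Then
$\langle v,\alpha\rangle=c_j(\alpha)/c_j(\theta)$. The condition is therefore
that $c_j(\theta)$ divide $c_j(\beta)$ for all long $\beta$.

If $\alpha_j$ is long, this forces $c_j(\theta)=1$, and $K$ would be special.
Let $\alpha_j$ be short. For $\beta$ long, $c_j(\beta)/r$ is the coefficient of
$\alpha_j^\vee$ in $\beta^\vee$, hence an integer. By \eqref{eq:pair},
$r\alpha_j$ is a difference of two long roots. So the $c_j(\beta)$ have
greatest common divisor $r$. As $\theta$ is long, the condition becomes
$c_j(\theta)=r$. The proposition can now be read off.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $r$ & coefficients of $\theta$ & $j$ with $\alpha_j$ short &
those with $c_j(\theta)=r$\\
\hline
$B_n$ & $2$ & $1,2,\dots,2$ & $n$ & $n$\\
$C_n$ & $2$ & $2,\dots,2,1$ & $1,\dots,n-1$ & $1,\dots,n-1$\\
$F_4$ & $2$ & $2,3,4,2$ & $3,4$ & $4$\\
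$G_2$ & $3$ & $2,3$ & $2$ & $2$\\
\hline
\end{tabular}
\end{center}

\section{Changing the parahoric level}\label{sec:2}

\subsection{Main result}
The group $\bG$ and the dominant cocharacter $\mu$ are again arbitrary. Fix
spherical subsets $K_1\subseteq K_2$ and write $\pi=\pi_{K_1,K_2}$.

\begin{theorem}\label{thm:main}
The fiber of $\pi$ over each point $m$ of $\CA_{K_2}(\bG,\mu)$ is isomorphic to
a Schubert variety in $\bK_2/\bK_1$, and hence is irreducible.
\end{theorem}

In \S\ref{sec:fiber} we reduce the theorem to Proposition~\ref{prop:max},
following \cite[\S2.2]{HY24}. In \S\ref{sec:move} we examine left
multiplication on cosets. The proposition is proved in \S\ref{sec:proof}.

\subsection{The Schubert cells of a fiber}\label{sec:fiber}
Put $K=K_2$. For an ideal $B$ and $w\in\tW^K$, define
\[
B_w=\{x\in W_K\mid wx\in B\}.
\]
Write $m=gw\bK_2$ with $g\in\bI$ and $w\in\tW^K$. Then $A_w\neq\emptyset$ by
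\eqref{eq:cells}.

Multiplication by $gw$ identifies $\bK_2/\bK_1$ with the fiber of
$\breve G/\bK_1\to\breve G/\bK_2$ over $m$. By (c) and (d), for $x\in W_K$ it
sends the cell $\bI x\bK_1/\bK_1$ into the cell $\bI wx\bK_1/\bK_1$. By
\eqref{eq:cells}, the latter cell lies in $\CA_{K_1}(\bG,\mu)$ if $xW_{K_1}$
meets $A_w$, and is disjoint from it otherwise. Consequently
\[
\pi^{-1}(m)\cong\bigcup_{x\in A_w}\bI x\bK_1/\bK_1 .
\]
This is a Schubert variety if $A_w$ is a principal ideal. So
Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:max}
For every spherical $K$ and every $w\in\tW^K$, the set $A_w$ is empty or a
principal ideal.
\end{proposition}

Proposition~\ref{prop:C} follows as well, since $x\mapsto wx$ preserves the
order on $W_K$.

\subsection{Moving a coset}\label{sec:move}
By (c), the two cases of the following lemma cover all possibilities.

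\begin{lemma}\label{lem:rec}
Let $B$ be an ideal, $s$ a simple reflection and $w\in\tW^K$.
\begin{enumerate}
\item If $sw\in\tW^K$, then $([s]B)_w=B_{\min(w,sw)}$.
\item If $sw=ws_i$ with $i\in K$, then $([s]B)_w=[s_i]B_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $x\in W_K$ lies in $([s]B)_w$ exactly when $wx\in B$ or $swx\in B$.
This gives (2). Since $B$ is an ideal, the condition also says that the smaller
of $wx$ and $swx$ lies in $B$. In case (1) the smaller one is $\min(w,sw)\,x$,
by (c).
\end{proof}

This already handles principal ideals. The result is well known: it is quoted
from Deodhar in \cite[\S2.4]{HY24}, and appears also in \cite{Ma22,OR22}.

\begin{corollary}\label{cor:principal}
For all $y\in\tW$ and $w\in\tW^K$, the set $[y]_w$ is empty or a principal
ideal.
\end{corollary}

\begin{proof}
We use induction on $\ell(y)$, for all $w$ at once. If $\ell(y)=0$, then
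$[y]_w\subseteq\{1\}$. Otherwise $[y]=[s][sy]$ for a simple reflection $s$ with
$sy<y$. By Lemma~\ref{lem:rec}, $[y]_w$ equals $[sy]_{\min(w,sw)}$ or
$[s_i]\,[sy]_w$. Either set is empty or principal, by the induction hypothesis
and \eqref{eq:dem}.
\end{proof}

The next lemma prolongs any reduced word on the left to one that begins with
$w_0$. Its proof moves an alcove far into a Weyl chamber, a device also used in
\cite[\S6]{HN02} and \cite[\S3]{HH17}.

\begin{lemma}\label{lem:extend}
For every $y\in\tW$ there is $u\in W_{\af}$ such that
$\ell(w_0uy)=\ell(w_0)+\ell(u)+\ell(y)$.
\end{lemma}

\begin{proof}
Fix $p\in\mathfrak a$, and choose $z\in W_0$ such that $z(y(p)-p)$ is dominant.
Put $u=t^\nu z$, where $\nu$ is a multiple of the sum of the positive coroots,
large enough that $u(p)-p$ is dominant. In the sequence
\[
w_0(p),\quad p,\quad u(p),\quad uy(p),
\]
each point is obtained from the previous one by adding a dominant vector. Every
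root is thus monotone along the sequence, so no wall is crossed twice. Counting
the walls crossed gives the formula, by (a).
\end{proof}

\subsection{Proof of Proposition \ref{prop:max}}\label{sec:proof}
Choose $u$ as in Lemma~\ref{lem:extend} for $y=ww_K$. Take a reduced expression
$w_0u=s_{i_n}\cdots s_{i_1}$, and put $w^{(j)}=s_{i_j}\cdots s_{i_1}w$ for
$0\le j\le n$. By the choice of $u$,
\[
\ell(w^{(j)}w_K)=j+\ell(w)+\ell(w_K).
\]
Lengths within a coset of $W_K$ differ by at most $\ell(w_K)$, and
$\ell(w^{(j)})\le j+\ell(w)$. Hence $w^{(j)}$ has length $j+\ell(w)$ and lies
in $\tW^K$. We may therefore apply Lemma~\ref{lem:rec}\,(1) $n$ times, and
obtain
\[
A_w=([s_{i_1}]A)_{w^{(1)}}=([s_{i_2}][s_{i_1}]A)_{w^{(2)}}=\dots
=([w_0u]A)_{w_0uw}.
\]
Since $\ell(w_0u)=\ell(w_0)+\ell(u)$, we have $[w_0u]=W_0[u]$. By
Lemma~\ref{lem:comm} and \eqref{eq:dem},
\[
[w_0u]A=W_0[u]A=(W_0A)[u]
\]
is a principal ideal. Corollary~\ref{cor:principal} now shows that $A_w$ is
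empty or principal. This proves Proposition~\ref{prop:max}, and with it
Theorem~\ref{thm:main}. \qed

\begin{example}
Let $\bG=\mathrm{SL}_2$ and let $\mu$ be the positive coroot. Then
$W_0=\{1,s_1\}$, and $A=[s_0s_1]\cup[s_1s_0]$ is not principal. For $K=\{1\}$
and $w=1$ we can take $u=s_0$. The ideal $[s_1s_0]A=[s_1s_0s_1s_0]$ is
principal and contains the whole coset $s_1s_0W_K$. So $A_1=W_K$, and the fiber
of $\pi_{\emptyset,K}$ over the base point is $\mathbb P^1$.
\end{example}

\begin{thebibliography}{HPR20}

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate
Texts in Mathematics 231, Springer, 2005.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[HH17]{HH17}
T.~Haines and X.~He, \emph{Vertexwise criteria for admissibility of alcoves},
Amer. J. Math. 139 (2017); arXiv:1411.5450.

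\bibitem[HN02]{HN02}
T.~Haines and B.~C.~Ng\^o, \emph{Alcoves associated to special fibers of local
models}, Amer. J. Math. 124 (2002); arXiv:math/0103048.

\bibitem[He16]{He16}
X.~He, \emph{Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig
varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[HPR20]{HPR20}
X.~He, G.~Pappas and M.~Rapoport, \emph{Good and semi-stable reductions of
Shimura varieties}, J. \'Ec. polytech. Math. 7 (2020); arXiv:1804.09615.

\bibitem[HSY26]{HSY26}
X.~He, F.~Schremmer and Q.~Yu, \emph{Cohen--Macaulayness of local models via
shellability of the admissible set}, arXiv:2603.05875.

\bibitem[HY24]{HY24}
X.~He and Q.~Yu, \emph{Irreducibility of local models}, arXiv:2412.16575.

\bibitem[Ma22]{Ma22}
M.~Marietti, \emph{Bruhat intervals and parabolic cosets in arbitrary Coxeter
groups}, arXiv:2205.07733.

\bibitem[OR22]{OR22}
S.~Oh and E.~Richmond, \emph{The parabolic coset structure of Bruhat intervals
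in Coxeter groups}, arXiv:2204.11959.

\bibitem[PR08]{PR08}
G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag
varieties}, with an appendix by T.~Haines and M.~Rapoport, Adv. Math. 219
(2008).

\bibitem[PZ13]{PZ13}
G.~Pappas and X.~Zhu, \emph{Local models of Shimura varieties and a conjecture
of Kottwitz}, Invent. Math. 194 (2013); arXiv:1110.5588.

\bibitem[Ri13]{Ri13}
T.~Richarz, \emph{Schubert varieties in twisted affine flag varieties and local
models}, J. Algebra 375 (2013).

\bibitem[Sch24]{Sch24}
F.~Schremmer, \emph{Affine Bruhat order and Demazure products}, Forum Math.
Sigma 12 (2024).

\bibitem[Yu26]{Yu26}
Q.~Yu, \emph{On the face map of the admissible set with parahoric level},
arXiv:2605.15657.

\end{thebibliography}

\end{document}
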